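# Four-connected triangulations on few lines: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felsner's theorem says that every 4-connected plane triangulation on $n$ vertices has a crossing-free straight-line drawing with its vertices on at most $\sqrt{2n}$ horizontal and vertical lines. We give a short proof that uses neither Greene–Kleitman theory nor planar lattices. If diagonal lines are allowed, the same construction improves the bound to $\sqrt{3n/2}+2$.

## 1. Introduction

A *drawing* is a crossing-free straight-line drawing. For a planar graph $G$, let $\pi(G)$ be the least number of lines that cover the vertices in some drawing of $G$. This parameter was introduced by Chaplick et al. [2]. We reprove the following theorem.

**Theorem 1 (Felsner [6]).** *Every 4-connected plane triangulation $G$ on $n$ vertices has a drawing whose vertices lie on at most $\sqrt{2n}$ lines, each horizontal or vertical. In particular, $\pi(G)\le\sqrt{2n}$.*

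To my knowledge, this is the best previous upper bound and Felsner's is the only previous proof. Some graphs in the class need $\Omega(n^{1/3})$ lines [5, 6].

Felsner's proof turns a transversal structure into a planar lattice and fixes a two-dimensional realizer. It obtains orthogonal families of chains and antichains from Frank's version of Greene–Kleitman theory, and makes both families canonical. It then draws the region between consecutive chains by adding left ears, right ears, connecting edges, further chains and leftover components, while maintaining a visibility invariant.

**What is new.**

* **A simpler proof.** We choose chains greedily, extend them to paths, and put the paths on exponentially spaced vertical lines. After rescaling, every region between two paths is nearly a trapezoid, and one short induction fills it. The only result we quote is the existence of rectangular duals. This is the geometric form of the existence of transversal structures, which [6] also quotes.

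* **The exact bound.** Corollary 1 in the arXiv version of [6] asserts that $\sqrt{2n}-1$ chains and antichains cover any $n$-element poset. This is slightly too strong: a disjoint union of chains of sizes $1,\dots,r$ needs $r>\sqrt{r(r+1)}-1$ of them. The count given there yields Theorem 1 with $\lceil\sqrt{2n}\,\rceil$ lines. We recover the last line by folding the drawing with the map $(x,y)\mapsto(x,y-|x|)$.

* **A better constant.** The same fold gives the following.

**Theorem 2.** *Every 4-connected plane triangulation $G$ on $n$ vertices satisfies $\pi(G)\le\sqrt{3n/2}+2$.*

**Borrowed ideas.** The plan of putting chains on widely spaced vertical lines and antichains on horizontal lines is Felsner's. Lemma 3 is a variant of the theorems on drawings with prescribed heights in [4, 10], and splitting along a monotone path comes from there. We prove the lemma in full. Perturbing and rescaling a drawing is a standard device (see [3]). Greedy chain removal is familiar from partitioning permutations into monotone subsequences (see [1]), and layering by longest chains is Mirsky's argument [9].

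## 2. Directing some of the edges

We use the following classical result.

**Rectangular dual theorem [7, 8].** *Let $H$ be a plane graph with outer cycle $s,a,t,b$, with all inner faces triangles, and with no separating triangle. Then the unit square can be tiled by axis-parallel rectangles $R_v$, $v\in V(H)$, so that $uv$ is an edge exactly when $R_u$ and $R_v$ share a segment. One may take $R_s,R_t$ to be the bottom and top strips of the square, and $R_a,R_b$ to be the left and right strips between them.*

Let $abt$ be the outer face of $G$, and let $abz$ be the other face at $ab$. Form $H$ by deleting the edge $ab$ and adding a new outer vertex $s$ adjacent to $a,z,b$. Since $G$ is 4-connected, it has no separating triangle. The two new triangles are faces, so the theorem applies to $H$.

Call an edge $uv$ an *arc* $u\to v$ if $R_v$ stands on top of $R_u$. The other edges remain undirected, and *directed paths* use arcs only. The tiling shows two things.

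**(D1)** There is no directed cycle. Every vertex except $s$ has an incoming arc, and every vertex except $t$ has an outgoing arc. The only arcs at $a$ and $b$ are $s\to a\to t$ and $s\to b\to t$.

**(D2)** Every directed path is an induced path of $H$. Indeed, the rectangles of two nonconsecutive vertices of the path are separated vertically by at least the height of an intermediate rectangle.

Write $u\le v$ if there is a directed path from $u$ to $v$. This is a partial order with least element $s$ and greatest element $t$.

## 3. Two drawing lemmas

Fix a *height function*, that is, a map $h:V(H)\to\mathbb R$ that strictly increases along arcs. **In this section every vertex $v$ is drawn with $y$-coordinate $h(v)$.**

Suppose a cycle $C$ of $H$ is drawn as a polygon. To *fill* it is to draw within the polygon everything that lies inside $C$, with the same faces as in $H$. A filling remains a filling under horizontal scaling, and under sufficiently small horizontal moves of its vertices.

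**Lemma 3.** *Let $C$ be a cycle all of whose edges are arcs, drawn as a convex polygon (straight angles allowed). Then $C$ can be filled.*

*Proof.* Arcs point strictly upward, so each side (maximal straight piece) of the polygon is a directed path. We use induction on the number of vertices inside $C$.

If there are none, the edges inside $C$ are noncrossing chords. By (D2), no chord has both ends on one side, so we can draw them all straight.

Otherwise, start at a vertex inside $C$ and follow arcs backward and forward until they first reach $C$. By (D1), this gives a directed path $Q$ through the inside of $C$, with distinct ends $p,q$ on $C$. It splits the inside of $C$ into two regions. Their boundary cycles $C',C''$ consist of arcs, and each encloses fewer vertices than $C$. Place $Q$ on the segment $pq$.

If this segment cuts the polygon in two, fill both convex pieces by induction.

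If it does not, the segment is occupied by a subpath $S$ of one side, say with $C'=S\cup Q$. Ignore $S$ for the moment. Then $C''$ is drawn as the whole polygon, and we fill it by induction. Now move all inner vertices of $Q$ into the polygon by the same small horizontal vector. The cycle $C''$ stays filled. The part of the polygon that it vacates is a trapezoid or triangle bounded by $S\cup Q=C'$, which we fill by induction. ∎

**Sorting paths.** Apply Lemma 3 to the outer cycle, drawn convex with $a$ on the left and $b$ on the right. Call the result the *reference drawing* of $H$. In it, each directed $s$–$t$ path is the graph of a continuous function $x=f(y)$ on $[h(s),h(t)]$. Write $P\preceq P'$ if the function of $P$ is everywhere at most that of $P'$.

Given $\ell$ such paths, take at each height the $i$-th smallest of their $\ell$ values. This is a continuous function whose graph lies in the union of the paths. Arcs meet only at vertices, so this graph is again a directed $s$–$t$ path. Hence any $\ell$ directed $s$–$t$ paths can be *sorted*: they can be replaced by $\ell$ such paths that have the same union and are ordered by $\preceq$.

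**Lemma 4.** *Let*
$$sat=P_{-\alpha}\preceq\dots\preceq P_0\preceq\dots\preceq P_\beta=sbt$$
*be directed $s$–$t$ paths, and let $\lambda\in\{0,1\}$. For all large $M$, the graph $H$ has a drawing, bounded by $sat$ and $sbt$, in which*

* *$P_0$ lies on the line $x=0$;*
* *for $i\ge1$, the vertices of $P_{\pm i}$ that are not on $P_{\pm(i-1)}$ lie on the line $x=\pm(M^i+\lambda y)$.*

*Proof.* The paths through any given vertex have consecutive indices. So the statement prescribes exactly one position for each vertex of the paths, determined by the index closest to $0$. Put these vertices there.

In the reference drawing, the region between two consecutive paths falls into *lenses*. A lens is bounded by a subpath of each path, and these two subpaths have the same ends and are otherwise disjoint. Both have an inner vertex, since a single edge would be a chord of the other subpath, contrary to (D2). Every vertex or edge that is not on the paths lies inside exactly one lens.

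Consider a lens between $P_{i-1}$ and $P_i$ with $i\ge1$. (Lenses to the left of $P_0$ are symmetric.) In the new positions, the inner vertices of its right boundary have $x=M^i+O(1)$. The vertices of its left boundary, ends included, have $x=O(M^{i-1})$.

Divide the $x$-coordinates by $M^i$ and let $M\to\infty$. The left boundary tends to the line $x=0$, and the inner vertices of the right boundary tend to the line $x=1$. The limit is a trapezoid or triangle, which Lemma 3 fills. For large $M$, a small move of the boundary vertices, followed by scaling back, turns this into a filling of the actual lens. Take $M$ large enough for all the lenses.

In every lens the left boundary is still to the left of the right boundary, and elsewhere consecutive paths still coincide. So the paths keep their left-to-right order at every height, and they meet exactly where they met before. The lenses therefore do not overlap, and their fillings together with the paths form a drawing of $H$. ∎

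## 4. From chains to lines

Let $U=V(G)\setminus\{a,b\}$, partially ordered by $\le$.

**Proposition 5.** *Suppose that removing $\ell\ge1$ chains from $U$ leaves a set $W$ in which every chain has at most $k$ elements. Then $G$ has*

* **(A)** *a drawing with its vertices on $\ell+k+1$ horizontal and vertical lines;*
* **(B)** *a drawing with its vertices on $\lfloor \ell/2\rfloor+2$ horizontal and vertical lines and $2k$ diagonal lines.*

*Proof.* We first choose the heights. For $v\in U$, let $d(v)$ be the largest size of a chain in $\{u\in W:u\le v\}$. Let $\theta(v)\in(0,1)$ be the $y$-coordinate of the centre of $R_v$. Put $h(s)=-1$, $h(a)=h(b)=0$, and
$$h(v)=\begin{cases}d(v)&\text{if } v\in W,\\ d(v)+\theta(v)&\text{if } v\in U\setminus W.\end{cases}$$
Then $h>0$ on $U$, and $h(W)\subseteq\{1,\dots,k\}$.

Consider an arc $u\to v$ within $U$. If $v\in W$, then $h(u)<d(u)+1\le d(v)=h(v)$. Otherwise $h(u)\le d(u)+\theta(u)<d(v)+\theta(v)=h(v)$. By (D1), $h$ also increases along the arcs at $s,a,b$. So $h$ is a height function.

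Extend the $\ell$ chains to directed $s$–$t$ paths avoiding $a$ and $b$, which is possible by (D1). Sort these paths. Together with $W$, they cover $U$.

**(A)** Add $sat$ and $sbt$ as the outermost paths. Apply Lemma 4 with $\lambda=0$, taking any of our $\ell$ paths as $P_0$. The vertices of these $\ell$ paths lie on $\ell$ vertical lines, and $W\cup\{a,b\}$ lies on the lines $y=0,1,\dots,k$. All of $U$ is strictly above the line through $a$ and $b$. So we can delete $s$ and insert the edge $ab$, obtaining a drawing of $G$.

**(B)** Let $j=\lfloor\ell/2\rfloor$. Repeating one path if $\ell$ is even, number our paths $P_{-j},\dots,P_j$. Add $sat$ and $sbt$, and apply Lemma 4 with $\lambda=1$. Then $a$ and $b$ are at $(\mp M^{j+1},0)$, while every vertex of $U$ has $y>0$ and $|x|<M^{j+1}$.

Now apply the *fold*
$$(x,y)\longmapsto(x,\;y-|x|).$$
This homeomorphism of the plane is linear on each side of the line $x=0$. No edge crosses that line, because $P_0$ runs along it from the lowest vertex to the highest. So the image is again a drawing.

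The fold sends points with $|x|=M^i+y$ to the horizontal line $y=-M^i$. Thus the vertices of our paths now lie on $x=0$ and on the $j$ lines $y=-M^i$, $1\le i\le j$. The set $W$ lies on the $2k$ lines $y=r\pm x$, $1\le r\le k$. Finally, $a$ and $b$ lie on $y=-M^{j+1}$, with all of $U$ strictly above this line. Again delete $s$ and insert $ab$. ∎

## 5. Counting

Partition $U$ greedily: let $C_i$ be a longest chain in $U\setminus(C_1\cup\dots\cup C_{i-1})$. Put $c_i=|C_i|$, so that $c_i=0$ once $U$ is exhausted. For every $\ell\ge1$, Proposition 5 applies to $C_1,\dots,C_\ell$ with $k=c_{\ell+1}$. Also $c_1\ge c_2+1$, because the greatest element $t$ lies in $C_1$ and $C_2\cup\{t\}$ is a chain.

**Proof of Theorem 1.** Let $m$ be the least number of horizontal and vertical lines that cover the vertices in a drawing of $G$. Since $G$ contains a triangle, $m\ge2$.

By (A), we have $c_i\ge m-i$ for all $i\ge2$, and hence also for $i=1$. So the first $m-1$ chains contain at least $m(m-1)/2$ vertices.

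Let $w$ be the number of nonempty chains. By (B) with $\ell=w$ and $k=0$, we have $w\ge 2m-4$. So at least $m-3$ further chains are nonempty. Therefore
$$n-2=|U|\ \ge\ \frac{m(m-1)}2+m-3,$$
which gives $2n\ge m^2+m-2\ge m^2$. ∎

**Proof of Theorem 2.** Put $\mu=\pi(G)-2\ge0$ and
$$g(\xi)=\max\{\mu-\xi,\ (2\mu-\xi)/4\}.$$
Parts (A) and (B) give $c_{\ell+1}\ge g(\ell)$ for all $\ell\ge1$. Part (A) with $\ell=1$ also gives $c_1\ge c_2\ge\mu=g(0)$. The function $g$ is decreasing, and on $[0,2\mu]$ its graph is the polygonal line through $(0,\mu)$, $(2\mu/3,\mu/3)$ and $(2\mu,0)$. Hence
$$n\ \ge\ \sum_{\ell=0}^{2\mu-1}c_{\ell+1}\ \ge\ \int_0^{2\mu}g(\xi)\,d\xi\ =\ \frac49\mu^2+\frac29\mu^2\ =\ \frac23\mu^2 .$$
So $\mu\le\sqrt{3n/2}$. ∎
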